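\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Sets lacking a cubic pattern]{A short proof of bounds for sets lacking $x,\ x+y,\ x+2y,\ x+y^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bychawski, G\l owacki and Spyrydonov proved that a subset of $\{1,\ldots,N\}$ with no nontrivial pattern $x,x+y,x+2y,x+y^3$ has size $\ll N/\exp((\log\log\log N)^c)$. We give a short proof whose only outside inputs are Weyl's inequality and the Kelley--Meka bound in Roth's theorem. By comparing dual functions at different scales, we avoid both concatenation and inverse theorems for the individual terms of the pattern.
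\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P_1,\ldots,P_m\in\Z[y]$ vanish at $0$. By the polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL96}, a subset of $\{1,\ldots,N\}$ with no pattern $x,x+P_1(y),\ldots,x+P_m(y)$, $y\neq0$, has size $o(N)$. Reasonable bounds are known for polynomials of distinct degrees \cite{PP24,Pel20,SW25} and for arithmetic progressions with polynomial common difference \cite{Pre17,PSS23,AS25}. Recently Bychawski, G\l owacki and Spyrydonov \cite[Theorem 1.1]{BGS26}, building on work of Kuca over finite fields \cite{Kuc21}, treated a pattern that belongs to neither class. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. If $N\geq16$ and $A\subseteq\{1,\ldots,N\}$ contains no pattern $x,x+y,x+2y,x+y^3$ with $y\geq1$, then
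\[
|A|\ll\frac{N}{\exp((\log\log\log N)^c)}.
\]
\end{thm}

Our argument allows any fixed $c<1/12$.

The proof in \cite{BGS26}, which is the only earlier one we know of, has five stages. It quotes the quantitative concatenation theorem of Kravitz, Kuca and Leng \cite{KKL24} to control the count of patterns by a global box norm. It lowers the degree of this norm for a dual function. It deduces local $U^2$-inverse theorems for the first three terms. It shows that the resulting local phases cancel, which gives an inverse theorem for the fourth term. Finally, it runs a density increment.

We dispense with concatenation and with the third and fourth stages, and we prove the rest from scratch. The density increment follows in a few lines from the statement below. Call $q\in\N$ \emph{$Z$-divisible} if it is a multiple of every positive integer up to $Z$.

\begin{thm}[Almost periodicity of the averaged dual function]\label{thm:ap}
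There are absolute constants $C,K\in\N$ such that the following holds. Let $J\geq2$ and $L\geq1$ be integers, let $q$ be $J^C$-divisible, and let $M\geq q^K$ be a power of $q$. Put $M_j=M^{3^{j-1}}$. Given $f_0,f_1,f_2\colon\Z/L\Z\to[-1,1]$, define
\[
F(x)=\E_{j\in[J]}\ \E_{y\in[M_j]}f_0(x-qy^3)f_1(x+y-qy^3)f_2(x+2y-qy^3).
\]
Then every multiple $n\in[M]$ of $q^K$ satisfies
\[
\E_{x\in\Z/L\Z}|F(x+n)-F(x)|^2\leq 8/J.
\]
\end{thm}

Because of the average over scales, Theorem \ref{thm:ap} does not recover the single-scale inverse theorems \cite[Theorems 1.2 and 1.3]{BGS26}. These are not needed for Theorem \ref{thm:main}.

Most of our tools are adapted from earlier work. PET induction is due to Bergelson \cite{Ber87}, and its use with short shifts to obtain control by local norms appears in \cite{TZ08,Pre17}. Degree lowering was introduced by Peluse \cite{Pel19}, and Section \ref{sec:lower} follows the scheme of Peluse and Prendiville \cite{PP24}, including their dual--difference interchange; see also \cite{Pre20}. Proposition \ref{prop:weyl} is a variant of \cite[Proposition 3.3]{BGS26}, and we follow that paper in using the argument of Varnavides \cite{Var59} for the main term. Playing many scales against each other is familiar from work of Bourgain \cite{Bou88} and Walsh \cite{Wal12}. Tao and Ziegler \cite{TZ16} derive a Bessel-type inequality from almost orthogonality of dual functions, which they obtain from concatenation. A highly divisible starting modulus is used for polynomial patterns in \cite{KMTT26,Mou26}. What we add is the argument of Section \ref{sec:ap}, which applies local control at one scale to a difference of dual functions from a smaller scale.

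\subsection{Notation}
We write $[X]=\{1,\ldots,\lfloor X\rfloor\}$ and $e(\theta)=e^{2\pi i\theta}$, and $\norm{\theta}$ is the distance from $\theta$ to $\Z$. The symbol $\E$ denotes an average, and a function is \emph{$1$-bounded} if its modulus is at most $1$. For $h\in\Z^m$ put $\sigma(h)=h_1+\dots+h_m$. A \emph{power of $q$} has positive integer exponent.

We always take $0<\delta\leq1/2$, so that constant factors can be absorbed into powers of $\delta$. The hypothesis that $q$ is $\delta^{-O_m(1)}$-divisible means that it is $\delta^{-C_m}$-divisible for a sufficiently large $C_m$. It guarantees both that small integers divide $q$ and that errors of size $O(1/q)$ are negligible.

Functions on $\Z_L=\Z/L\Z$ are regarded as periodic functions on $\Z$, and $\E_x$ with no range is the average over $\Z_L$. The modulus $L$ is arbitrary until Section \ref{sec:inc}. A \emph{dual function} with parameters $q,M$ is a function
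\[
x\mapsto\E_{y\in[M]}\prod_{j=0}^2f_j(x+jy-qy^3),\qquad f_0,f_1,f_2\colon\Z_L\to[-1,1].
\]
Let $\D(q,M)$ be the convex hull of these functions. It is closed under translation and under change of sign.

For $d\mid X$ let $P(d,X)=\{d,2d,\ldots,X\}$. Shifting $P(d,X)$ by a multiple $n$ of $d$ changes the average of a $1$-bounded function by at most $2|n|/X$. We say that $P$ \emph{tiles} $S$ if $S$ is a disjoint union of translates of $P$. Splitting into intervals and residue classes shows that
\begin{equation}\label{eq:tile}
P(d',X')\text{ tiles }P(d,X)\quad\text{whenever}\quad d\mid d'\mid X'\mid X.
\end{equation}

A function of several variables is a \emph{cylinder product} if it is a product of $1$-bounded complex functions, each of which is independent of at least one of the variables. For $f\colon\Z_L\to\R$ and a progression $P$, define the \emph{cut norm}
\[
\norm{f}_{s,P}=\max_{x,B}\Big|\E_{h\in P^s}f(x+\sigma(h))B(h)\Big|,
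\]
where $x\in\Z_L$ and $B$ ranges over cylinder products on $P^s$. In particular, $\norm{f}_{1,P}$ is the largest modulus of an average of $f$ over a translate of $P$.

\subsection{Outline of the argument}

\subsubsection{Density increment}
Suppose that $A$ lacks $x,x+y,x+2y,x+qy^3$, and take $f_0=f_1=f_2=1_A$ in Theorem \ref{thm:ap}. Then $F$ vanishes on $A$, while its mean counts three-term progressions and is therefore large. As $F$ is almost constant along progressions of difference $q^K$, the set $A$ almost misses many of these progressions. It must be denser on another one.

\subsubsection{Two scales in place of concatenation}
Degree lowering for a function in $\D(q,M)$ needs a large cut norm on a progression of diameter about $M^3$. PET induction with short shifts shows that anything correlating with $\D(q,M)$ has a large cut norm, but only at diameter $M$. Concatenation is normally used to bridge this gap. However, if a function in $\D(q,M_i)$ correlates with one in $\D(q,M_j)$, where $M_j\geq M_i^3$, there is no gap. We apply PET induction at the larger scale and degree lowering at the smaller one.

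\subsubsection{Differences of dual functions}
Let $F_j$ be the dual function at scale $M_j$. We apply the above to $G_j=\frac12(F_j(\cdot+n)-F_j)$, which lies in $\D(q,M_j)$. Its averages along the relevant progressions telescope, so degree lowering ends in a contradiction. Hence the $G_j$ are almost orthogonal, and their average is small in $L^2$. This is Theorem \ref{thm:ap}.

\subsubsection{The parameters}
All moduli and lengths are powers of $q$, so the tilings are exact and no pigeonholing of denominators is needed. Each increment reduces $\log\log N$ by $O(J)$, and there are at most $J$ increments. We obtain $\log\log N\ll J^2$, with $J$ quasipolynomial in the reciprocal of the density.

\section{Results regarding cut norms}

We begin with three standard facts. For $h,h'\in\Z^m$ and $\omega\in\{0,1\}^m$, let $h^\omega$ have $i$-th coordinate $h_i$ if $\omega_i=0$ and $h_i'$ if $\omega_i=1$. Write $|\omega|=\sum_i\omega_i$, and let $\mathcal C$ denote complex conjugation.

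\begin{lem}[Box inequality]\label{lem:box}
Let $m\geq1$, let $S=S_1\times\dots\times S_m$ be a product of finite nonempty sets of integers, and let $w$ range over a finite probability space. For any $\Psi_w\colon S\to\C$ and any cylinder products $B_w$ on $S$,
\[
\Big(\E_w\Big|\E_{h\in S}\Psi_w(h)B_w(h)\Big|\Big)^{2^m}\leq\E_{h,h'\in S}\E_w\prod_{\omega\in\{0,1\}^m}\mathcal C^{|\omega|}\Psi_w(h^\omega).
\]
\end{lem}

\begin{proof}
By H\"older's inequality it suffices to treat a single $w$. Apply the Cauchy--Schwarz inequality $m$ times. The $i$-th application duplicates $h_i$ and discards the factors coming from $B_w$ that are independent of $h_i$.
\end{proof}

\begin{lem}\label{lem:fourier}
If $g,a,b\colon\Z\to\C$ are $1$-bounded, then
\[
\Big|\E_{u,v\in P(d,X)}g(u+v)a(u)b(v)\Big|\leq2\max_{\theta\in\R}\Big|\E_{x\in P(d,2X)}g(x)e(\theta x)\Big|.
\]
\end{lem}

\begin{proof}
With $P=P(d,X)$, the sum over $u,v$ equals
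\[
\int_0^1\Big(\sum_{x\in P(d,2X)}g(x)e(\theta x)\Big)\Big(\sum_{u\in P}a(u)e(-\theta u)\Big)\Big(\sum_{v\in P}b(v)e(-\theta v)\Big)\,d\theta.
\]
By Cauchy--Schwarz and Parseval, the product of the last two sums has $L^1$-norm at most $|P|$.
\end{proof}

\begin{lem}\label{lem:tile}
If $P$ tiles each of the finite nonempty sets $S_1,\ldots,S_s$, and $B$ is a cylinder product on $S=S_1\times\dots\times S_s$, then $|\E_{h\in S}f(\sigma(h))B(h)|\leq\norm{f}_{s,P}$. In particular, $\norm{f}_{s,P'}\leq\norm{f}_{s,P}$ if $P$ tiles $P'$.
\end{lem}

\begin{proof}
Split $S$ into translates of $P^s$ and use the triangle inequality.
\end{proof}

The next lemma removes any number of linear factors from an average at once.

\begin{lem}[Removing linear factors]\label{lem:linear}
Let $m\geq1$, $a\in\Z^m$, and let $q,M\in\N$ satisfy $M\geq q^2$. Given $g_1,\ldots,g_m\colon\Z_L\to[-1,1]$ and $\Phi\colon\Z_L\times\Z\to[-1,1]$, put
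\[
\Lambda=\Big|\E_x\E_{y\in[M]}\Phi(x,y)\prod_{i=1}^mg_i(x+a_iy)\Big|.
\]
\begin{enumerate}
\item[(i)] If $S$ is a product of $m$ nonempty sets of integers in $[-M/q,M/q]$, then there are cylinder products $B_{x,y}$ on $S$ such that
\[
\Lambda\leq\E_x\E_{y\in[M]}\Big|\E_{h\in S}\Phi(x-a\cdot h,y+\sigma(h))B_{x,y}(h)\Big|+\frac{2m}{q}.
\]
\item[(ii)] If $\Lambda\geq\delta$, $T\in[1/\delta]$ and $q$ is $\delta^{-O_m(1)}$-divisible, then there are a set $\mathcal T\subseteq[\delta^{-O_m(1)}]$ of exactly $2^m$ multiples of $T$ and integers $c_t$ such that
\[
\E_x\E_{y\in[M]}\prod_{t\in\mathcal T}\Phi(x+c_t,y+t)\geq\delta^{O_m(1)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $h\in S$, the substitution $(x,y)\mapsto(x-a\cdot h,y+\sigma(h))$ changes the average by at most $2m/q$. The argument of $g_i$ becomes $x+a_iy+\sum_j(a_i-a_j)h_j$, which is independent of $h_i$. Averaging over $h$ gives (i).

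For (ii), let $\eta=(\delta/2)^{2^m}$, $H=\lceil2\cdot4^m/\eta\rceil$ and $S=P(T,TH)^m$. The hypothesis on $q$ gives $TH\leq q\leq M/q$ and $2m/q\leq\delta/2$. By (i) and Lemma \ref{lem:box},
\[
\E_{h,h'\in S}\ \E_x\E_{y\in[M]}\prod_\omega\Phi(x-a\cdot h^\omega,y+\sigma(h^\omega))\geq\eta.
\]
The proportion of pairs $(h,h')$ for which two of the numbers $\sigma(h^\omega)$ coincide is at most $4^m/H\leq\eta/2$. So the inner average is at least $\eta/2$ for a pair with no coincidence, and we take $\mathcal T=\{\sigma(h^\omega):\omega\in\{0,1\}^m\}$.
\end{proof}

We now carry out the PET induction.

\begin{prop}[Local cut-norm control]\label{prop:pet}
There is an absolute constant $s\geq2$ such that the following holds. Let $q$ be $\delta^{-O(1)}$-divisible and let $M\geq q^2$ be a power of $q$. If $F\in\D(q,M)$ and $g\colon\Z_L\to[-1,1]$ satisfy $|\E_xF(x)g(x)|\geq\delta$, then
\[
\norm{g}_{s,P(q^2,M)}\geq\delta^{O(1)}.
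\]
\end{prop}

\begin{proof}
By convexity we may assume that $F$ is a dual function, so that
\begin{equation}\label{eq:count}
\Big|\E_x\E_{y\in[M]}g(x+qy^3)f_0(x)f_1(x+y)f_2(x+2y)\Big|\geq\delta.
\end{equation}
Call a finite set $V\subset\Z^2$ \emph{good} if its points have coordinates of modulus at most $\delta^{-O(1)}$ and there are integers $c_{a,b}$ with
\[
\Big|\E_x\E_{y\in[M]}\prod_{(a,b)\in V}g\big(x+c_{a,b}+q(ay^2+by)\big)\Big|\geq\delta^{O(1)}.
\]
The implied constants may grow at each of the boundedly many steps below. If $V$ is good and $v\in V$, then a change of variable in $x$ shows that $V-v$ is good. The \emph{columns} of $V$ are the classes of its points with the same first coordinate.

Apply Lemma \ref{lem:linear}(ii) to \eqref{eq:count} with $\Phi(x,y)=g(x+qy^3)$ and $T=1$, and replace $x$ by $x-qy^3$. This shows that $\{(3t,3t^2):t\in\mathcal T\}$ is good. It has eight columns of one point each.

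Suppose that a good set $V$ has $r\geq2$ columns of $m=O(1)$ points each. After a translation, one column has $a=0$, and its $m$ factors are linear in $y$. Let $\Phi$ be the product of the other factors. Apply Lemma \ref{lem:linear}(ii), with a suitable power of $\delta$ in place of $\delta$ and with $T=1+2\max_{(a,b)\in V}|b|$. The factors in the resulting average correspond to the points
\[
(a,b+2at),\qquad(a,b)\in V,\quad a\neq0,\quad t\in\mathcal T.
\]
These are distinct, because $b+2at=b'+2at'$ forces $T\mid b-b'$, hence $b=b'$ and $t=t'$. They therefore form a good set with $r-1$ columns of $m2^m$ points each.

After seven such steps and a translation, we have a good set $\{(0,0),(0,b_1),\ldots,(0,b_s)\}$, where $s\geq2$ is an absolute constant and $0<|b_i|\leq\delta^{-O(1)}$. Each $b_i$ divides $q$, so
\[
S_i=\{-n/(qb_i):n\in P(q^2,M)\}
\]
is a set of integers in $[-M/q,M/q]$. Lemma \ref{lem:linear}(i), with $\Phi(x,y)=g(x+c_{0,0})$, $a_i=qb_i$ and $S=S_1\times\dots\times S_s$, now gives $\delta^{O(1)}\leq\norm{g}_{s,P(q^2,M)}+2s/q$.
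\end{proof}

\section{Degree lowering}\label{sec:lower}

Throughout this section $d$ and $M$ are powers of $q$ with $d^{13}\leq M$, and
\[
P=P(d,M^3/d),\qquad\widetilde P=P(d,2M^3/d),\qquad P'=P(d^{13},M^3/d^{13}).
\]
By \eqref{eq:tile}, $P'$ tiles both $P$ and $\widetilde P$. We use Weyl's inequality in the following form.

\begin{lem}[{\cite[Lemma 4.4]{GT12}}]\label{lem:weyl}
Let $H\in\N$ and let $p\in\R[t]$ have degree at most $3$, with coefficient $\beta$ at $t^3$. If $|\E_{t\in[H]}e(p(t))|\geq\delta$, then $\norm{k\beta}\leq\delta^{-O(1)}/H^3$ for some positive integer $k\leq\delta^{-O(1)}$.
\end{lem}

It implies that a linear phase which correlates with a dual function is nearly constant on each translate of $P'$.

\begin{prop}\label{prop:weyl}
Let $q$ be $\delta^{-O(1)}$-divisible. If $F\in\D(q,M)$ and $\gamma\in\R$ satisfy $|\E_{x\in\widetilde P}F(x)e(\gamma x)|\geq\delta$, then $\norm{n\gamma}\leq1/d$ for all $n\in P'$.
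\end{prop}

\begin{proof}
By convexity we may assume that
\[
\Big|\E_{y\in[M]}\E_{x\in\widetilde P}e(\gamma x)\prod_{j=0}^2f_j(x+jy-qy^3)\Big|\geq\delta.
\]
For $h=(h_0,h_1,h_2)\in[M/d^4]^3$, replace first $y$ and then $x$ by
\[
y'=y+d(h_0+h_1+h_2),\qquad x'=x+q(y'^3-y^3)-d(h_1+2h_2).
\]
Here $y'-y=O(M/d^3)$, while $x'-x$ is a multiple of $d$ which is independent of $x$ and has size $O(qM^3/d^3)=O(M^3/d^2)$. So the average changes by $O(1/d)$. The argument of $f_j$ becomes
\[
x+jy-qy^3+d\sum_{i=0}^2(j-i)h_i,
\]
which is independent of $h_j$. The only monomial of $x'$ that involves all of $h_0,h_1,h_2$ is $6qd^3h_0h_1h_2$. Put $\beta=6qd^3\gamma$. Averaging over $h$ and fixing suitable $x,y$, we find a cylinder product $B$ with $|\E_he(\beta h_0h_1h_2)B(h)|\geq\delta/2$. By Lemma \ref{lem:box},
\[
\E_{h,h'\in[M/d^4]^3}e\big(\beta(h_0-h_0')(h_1-h_1')(h_2-h_2')\big)\geq(\delta/2)^8.
\]
Shift $h$ by $(t,t,t)$ and average over $t\in[M/d^5]$, again at a cost of $O(1/d)$. Fixing suitable $h,h'$ and applying Lemma \ref{lem:weyl} to the average over $t$, we obtain a positive integer $k\leq\delta^{-O(1)}$ with
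\[
\norm{6kqd^3\gamma}\leq\delta^{-O(1)}d^{15}/M^3\leq qd^{15}/M^3.
\]
Since $6k\mid q\mid d$, the number $d^5/(6kqd^3)$ is an integer, and it is at most $d^2/q$. Hence $\norm{d^5\gamma}\leq d^{17}/M^3$. Every $n\in P'$ equals $d^5r$ for a positive integer $r\leq M^3/d^{18}$, and the claim follows.
\end{proof}

\begin{prop}[Degree lowering]\label{prop:lower}
Let $s\geq2$ and let $q$ be $\delta^{-O_s(1)}$-divisible. If $F\in\D(q,M)$ and $\norm{F}_{s,P}\geq\delta$, then $\norm{F}_{s-1,P'}\geq\delta^{O_s(1)}$.
\end{prop}

\begin{proof}
Put $m=s-2$, and let $h,h'$ range over $P^m$. When $m=0$, this set is a single point and both applications of Lemma \ref{lem:box} below are simply omitted.

\emph{Step 1: finding frequencies.} After translating $F$, we have
\[
\Big|\E_{u,v\in P}\E_hF(u+v+\sigma(h))a(u,h)b(v,h)B_{u,v}(h)\Big|\geq\delta
\]
for some $1$-bounded $a,b$ and cylinder products $B_{u,v}$. Lemma \ref{lem:box} with $w=(u,v)$, followed by Lemma \ref{lem:fourier} for each pair $(h,h')$, gives
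\[
\E_{h,h'}\max_\theta\Big|\E_{x\in\widetilde P}e(\theta x)\prod_\omega F(x+\sigma(h^\omega))\Big|\geq2\eta,\qquad\text{where }\eta=\delta^{2^m}/4.
\]
Fix $h'$ so that the average over $h$ is at least $2\eta$. The factors with $\omega\neq0$ then form a cylinder product $B_x(h)$. So there are a set $\mathcal H\subseteq P^m$ of density at least $\eta$ and functions $\theta,\kappa\colon P^m\to\R$ such that
\begin{equation}\label{eq:freq}
\E_{x\in\widetilde P}F(x+\sigma(h))B_x(h)e\big(\theta(h)x+\kappa(h)\big)\geq\eta\qquad\text{for all }h\in\mathcal H.
\end{equation}

\emph{Step 2: dual--difference interchange.} Write $F=\E_i\E_{y\in[M]}F_{i,y}$, where $i$ ranges over a finite probability space and $F_{i,y}(x)=\prod_{j=0}^2f_{i,j}(x+jy-qy^3)$. Insert this for the displayed factor $F$ in \eqref{eq:freq}, multiply by $1_{\mathcal H}(h)$ and average over $h$. Then apply Lemma \ref{lem:box} with $w=(i,y,x)$ and
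\[
\Psi_w(h)=1_{\mathcal H}(h)F_{i,y}(x+\sigma(h))e\big(\theta(h)x+\kappa(h)\big).
\]
With a new variable $h'$, we obtain
\[
\E_{h,h'}1_{\mathcal H}(h)\Big|\E_{x\in\widetilde P}F^{h,h'}(x)e\big(\gamma(h,h')x\big)\Big|\geq\eta^{2^{m+1}},
\]
where
\[
F^{h,h'}(x)=\E_i\E_{y\in[M]}\prod_\omega F_{i,y}(x+\sigma(h^\omega)),\qquad\gamma(h,h')=\sum_\omega(-1)^{|\omega|}\theta(h^\omega).
\]
The function $F^{h,h'}$ lies in $\D(q,M)$, since it is obtained from $F$ by replacing each $f_{i,j}$ with $\prod_\omega f_{i,j}(\cdot+\sigma(h^\omega))$. Fix $h'$ so that the inner average has modulus at least $\delta^{O_s(1)}$ for all $h$ in a set $\mathcal H'\subseteq\mathcal H$ of density at least $\delta^{O_s(1)}$ in $P^m$. By Proposition \ref{prop:weyl},
\begin{equation}\label{eq:major}
\norm{n\gamma(h,h')}\leq1/d\qquad\text{for all }h\in\mathcal H',\ n\in P'.
\end{equation}

\emph{Step 3: absorbing the frequencies.} Each $\theta(h^\omega)$ with $\omega\neq0$ is independent of some coordinate of $h$. Hence, for every $x$,
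\[
B'_x(h)=B_x(h)e\big((\theta(h)-\gamma(h,h'))x\big)
\]
is a cylinder product in $h$. By \eqref{eq:freq},
\[
\Big|\E_{x\in\widetilde P}F(x+\sigma(h))B'_x(h)e\big(\gamma(h,h')x\big)\Big|\geq\eta\qquad\text{for all }h\in\mathcal H'.
\]
Tile $\widetilde P$ by translates of $P'$. By \eqref{eq:major}, the last phase is constant on each tile up to an error of $2\pi/d\leq\eta/2$. Averaging over $h$, we find a tile $t+P'$ with
\[
\E_{h\in P^m}\Big|\E_{x\in t+P'}F(x+\sigma(h))B'_x(h)\Big|\geq\delta^{O_s(1)}.
\]
Replace the absolute value by a unimodular factor depending only on $h$. Its product with $B'_x(h)$ is a cylinder product in the $s-1$ variables $(x,h)$, so Lemma \ref{lem:tile} completes the proof.
\end{proof}

\section{Almost periodicity of the averaged dual function}\label{sec:ap}

We now use Propositions \ref{prop:pet} and \ref{prop:lower} at two different scales.

\begin{proof}[Proof of Theorem \ref{thm:ap}]
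Let $s$ be as in Proposition \ref{prop:pet}, and put $K=2\cdot13^{s-1}$ and $Q=q^K$. Let $F_j$ be the dual function of $f_0,f_1,f_2$ with parameters $q,M_j$, and set
\[
G_j(x)=\tfrac12\big(F_j(x+n)-F_j(x)\big),\qquad\text{so that }G_j\in\D(q,M_j).
\]
We claim that if $C$ is large enough, then $|\E_xG_i(x)G_j(x)|\leq1/J$ for all $i<j$.

Suppose that this fails for some $i<j$. Since $M_i^3\mid M_j$, Lemma \ref{lem:tile} and Proposition \ref{prop:pet} at scale $M_j$ give
\[
\norm{G_i}_{s,P(q^2,M_i^3/q^2)}\geq\norm{G_i}_{s,P(q^2,M_j)}\geq J^{-O(1)}.
\]
Now apply Proposition \ref{prop:lower} at scale $M_i$ a total of $s-1$ times, with $d=q^{2\cdot13^r}$ for $r=0,\ldots,s-2$. This is allowed because $d^{13}\leq Q\leq M_i$, and it yields
\[
\norm{G_i}_{1,P(Q,M_i^3/Q)}\geq J^{-O(1)},
\]
where the implied constant does not depend on $C$. On the other hand, $Q\mid n$, so the average of $G_i$ over a translate of $P(Q,M_i^3/Q)$ telescopes. Its modulus is at most $nQ/M_i^3\leq1/M\leq J^{-C}$. For large $C$ this is a contradiction, which proves the claim.

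As the $G_j$ are $1$-bounded, we conclude that
\[
\E_x|F(x+n)-F(x)|^2=4\E_{i,j\in[J]}\E_xG_i(x)G_j(x)\leq4\Big(\frac1J+\frac1J\Big).\qedhere
\]
\end{proof}

\section{Density increment from the argument of Varnavides}\label{sec:inc}

Our second outside input is the following bound.

\begin{thm}[Kelley--Meka \cite{KM23}; see also \cite{BS23}]\label{thm:km}
There is an absolute constant $c_0>0$ such that every subset of $[R]$ with no nontrivial three-term arithmetic progression has size $\ll R\exp(-c_0(\log R)^{1/12})$.
\end{thm}

Fix $0<\rho\leq1/2$. Let $R$ be the least positive integer such that every subset of $[R]$ of density at least $\rho/2$ contains a nontrivial three-term progression, and put
\[
\varepsilon=\frac{\rho}{4R^3},\qquad J=\big\lceil36(\rho\varepsilon)^{-2}\big\rceil.
\]
Theorem \ref{thm:km} gives
\begin{equation}\label{eq:J}
\log J\ll(\log(1/\rho))^{12}.
\end{equation}

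\begin{lem}[Varnavides' argument]\label{lem:var}
If $A\subseteq\Z_L$ has density at least $\rho$ and $M\geq R$ is an integer, then
\[
\E_x\E_{y\in[M]}1_A(x)1_A(x+y)1_A(x+2y)\geq\varepsilon.
\]
\end{lem}

\begin{proof}
Let $t\in[M/R]$. On average over $u\in\Z_L$, the set $\{r\in[R]:u+tr\in A\}$ has density at least $\rho$. So for at least $\rho L/2$ values of $u$ it has density at least $\rho/2$, and then it contains some $r,r+l,r+2l$ with $l\geq1$. The pair $(x,y)=(u+tr,tl)$ is counted by our average. Since $x,y,r,l$ determine $u$ and $t$, there are at least $(\rho L/2)\lfloor M/R\rfloor/R^2\geq\varepsilon LM$ such pairs.
\end{proof}

Call a set of integers \emph{$q$-free} if it contains no pattern $x,x+y,x+2y,x+qy^3$ with $y\geq1$. Let $C$ and $K$ be the constants of Theorem \ref{thm:ap}.

\begin{lem}[Density increment]\label{lem:inc}
Let $q$ be $J^C$-divisible, let $M\geq q^K$ be a power of $q$, and let $N\geq q^2M^{3^J}$ be an integer. If $[N]$ has a $q$-free subset $A$ of density $\alpha\geq2\rho$, then $[M/q^K]$ has a $q^{2K+1}$-free subset of density at least $\alpha+1/J$.
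\end{lem}

\begin{proof}
Put $Q=q^K$ and $L=N+qM_J^3$, where $M_J=M^{3^{J-1}}$. Regard $A$ as a subset of $\Z_L$, where it has density $\alpha_0\geq\alpha(1-1/q)\geq\rho$. If $x\in[N]$ and $y\in[M_J]$, then all four points $x,x+y,x+2y,x+qy^3$ lie in $[L]$. Therefore $A$ contains no such pattern with $y\in[M_J]$, even modulo $L$.

Let $F$ be the function of Theorem \ref{thm:ap} with $f_0=f_1=f_2=1_A$. It takes values in $[0,1]$ and vanishes on $A$. As $M\geq q\geq J\geq R$, Lemma \ref{lem:var} gives $\E_xF(x)\geq\varepsilon$. Let $g(x)=\E_{n\in P(Q,M)}1_A(x+n)$. By Theorem \ref{thm:ap} and the Cauchy--Schwarz inequality,
\[
\E_xF(x)g(x)=\E_{n\in P(Q,M)}\E_x\big(F(x)-F(x+n)\big)1_A(x+n)\leq\sqrt{8/J}\leq\rho\varepsilon/2.
\]
Let $\alpha'=g(u)$ be the maximum of $g$, so that $\alpha'\geq\alpha_0\geq\rho$. Then
\[
\alpha_0=\E_xF(x)g(x)+\E_x(1-F(x))g(x)\leq\rho\varepsilon/2+(1-\varepsilon)\alpha'\leq\alpha'-\rho\varepsilon/2.
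\]
Since $\rho\varepsilon/2\geq2/J$ and $\alpha_0\geq\alpha-1/J$, we get $\alpha'\geq\alpha+1/J$.

The set $A'=\{t\in[M/Q]:u+Qt\in A\pmod L\}$ has density $\alpha'$. A pattern $t,t+z,t+2z,t+qQ^2z^3$ in $A'$ with $z\geq1$ would give a pattern in $A$ modulo $L$ with $y=Qz\leq M$. So $A'$ is $qQ^2$-free.
\end{proof}

\section{Deduction of the main theorem}

It remains to iterate Lemma \ref{lem:inc}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ have density $\alpha>0$ in $[N]$. Take $\rho=\alpha/4$ and let $J$ be as in Section \ref{sec:inc}. Put $W=(J^C)!$ and $D=6K\cdot3^J$, and for $0\leq i\leq J$ define
\[
q_i=W^{2(2K+1)^i},\qquad N_i=q_i^{D^{J-i}}.
\]
We show that $N<WN_0$.

Suppose otherwise. Then $[N]$ is covered by at most $2N/N_0$ translates of $P(W,WN_0)$. So for some $u$ the set $\{t\in[N_0]:u+Wt\in A\}$ has density at least $2\rho$. It is $q_0$-free, because $q_0=W^2$.

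For $i<J$, the number $M=q_i^KN_{i+1}$ is a power of $q_i$ with exponent
\[
K+(2K+1)D^{J-i-1}\leq4KD^{J-i-1},
\]
and hence $q_i^2M^{3^J}\leq N_i$. By Lemma \ref{lem:inc} and induction, $[N_i]$ has a $q_i$-free subset of density at least $2\rho+i/J$ for every $i\leq J$. For $i=J$ this is impossible.

Thus $N<W^{1+2D^J}$, which gives $\log\log N\ll J^2$. By \eqref{eq:J}, we have $\log\log\log N\ll(\log(4/\alpha))^{12}$. Therefore
\[
\alpha\leq4\exp\big(-c_1(\log\log\log N)^{1/12}\big)
\]
for an absolute constant $c_1>0$, and the theorem follows with any fixed $0<c<1/12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS25} D. Altman and M. Sawhney, \emph{On polynomial progressions via transference}, arXiv:2506.13010.

\bibitem{Ber87} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems 7 (1987), 337--349.

\bibitem{BL96} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. 9 (1996), 725--753.

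\bibitem{BS23} T. F. Bloom and O. Sisask, \emph{The Kelley--Meka bounds for sets free of three-term arithmetic progressions}, Essent. Number Theory 2 (2023), 15--44.

\bibitem{Bou88} J. Bourgain, \emph{A nonlinear version of Roth's theorem for sets of positive density in the real line}, J. Analyse Math. 50 (1988), 169--181.

\bibitem{BGS26} B. Bychawski, B. G\l owacki and I. Spyrydonov, \emph{Further bounds in the polynomial Szemer\'edi theorem}, arXiv:2610.12032.

\bibitem{GT12} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012), 465--540.

\bibitem{KM23} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, Proc. 64th IEEE Symposium on Foundations of Computer Science (2023), 933--973.

\bibitem{KMTT26} B. Krause, H. Mousavi, T. Tao and J. Ter\"av\"ainen, \emph{Quantitative bounds for sets lacking polynomial progressions with shifted prime difference}, arXiv:2608.19525.

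\bibitem{KKL24} N. Kravitz, B. Kuca and J. Leng, \emph{Quantitative concatenation for polynomial box norms}, arXiv:2407.08636.

\bibitem{Kuc21} B. Kuca, \emph{Further bounds in the polynomial Szemer\'edi theorem over finite fields}, Acta Arith. 198 (2021), 77--108.

\bibitem{Mou26} H. Mousavi, \emph{Quantitative polynomial Szemer\'edi theorems along shifted primes with nil-Bohr restrictions}, arXiv:2612.10726.

\bibitem{Pel19} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. 168 (2019), 749--774.

\bibitem{Pel20} S. Peluse, \emph{Bounds for sets with no polynomial progressions}, Forum Math. Pi 8 (2020), e16.

\bibitem{PP24} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. 238 (2024), 865--903.

\bibitem{PSS23} S. Peluse, A. Sah and M. Sawhney, \emph{Effective bounds for Roth's theorem with shifted square common difference}, arXiv:2309.08359.

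\bibitem{Pre17} S. Prendiville, \emph{Quantitative bounds in the polynomial Szemer\'edi theorem: the homogeneous case}, Discrete Anal. 2017, Paper No. 5.

\bibitem{Pre20} S. Prendiville, \emph{The inverse theorem for the nonlinear Roth configuration: an exposition}, arXiv:2003.04121.

\bibitem{SW25} X. Shao and M. Wang, \emph{Quantitative bounds in a popular polynomial Szemer\'edi theorem}, arXiv:2505.16822.

\bibitem{TZ08} T. Tao and T. Ziegler, \emph{The primes contain arbitrarily long polynomial progressions}, Acta Math. 201 (2008), 213--305.

\bibitem{TZ16} T. Tao and T. Ziegler, \emph{Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors}, Discrete Anal. 2016, Paper No. 13.

\bibitem{Var59} P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. 34 (1959), 358--360.

\bibitem{Wal12} M. N. Walsh, \emph{Norm convergence of nilpotent ergodic averages}, Ann. of Math. 175 (2012), 1667--1688.

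\end{thebibliography}

\end{document}
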